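\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 1$'$}
\newtheorem*{lemA}{Lemma 1}
\newtheorem*{lemB}{Lemma 2}
\newtheorem*{lemC}{Lemma A1}
\newtheorem*{lemD}{Lemma A2}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\num}[1]{\medskip\noindent{\bf #1}\ }

\title{Restriction Bounds Based on the Loomis--Whitney Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sect{\S1. Summary}

Throughout, $n\ge3$, and $\sigma$ is surface measure on a compact smooth hypersurface $S$ of $\R^n$ whose second fundamental form is positive definite. This note gives a short, self-contained proof of the following theorem of Bourgain and Guth ([BG], Theorem 1).

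\begin{thmA}
Suppose that
\[
p>\begin{cases}
2(4n+3)/(4n-3), & n\equiv0 \pmod 3,\\
(2n+1)/(n-1), & n\equiv1 \pmod 3,\\
4(n+1)/(2n-1), & n\equiv2 \pmod 3.
\end{cases}\tag{1.1}
\]
Then
\[
\|\widehat{g\,d\sigma}\|_{L^p(\R^n)}\le C_{p,S}\,\|g\|_{L^p(\sigma)}.\tag{1.2}
\]
\end{thmA}

The statement in [BG] has $\|g\|_\infty$ on the right, and follows because $\sigma$ is finite. The form (1.2) is obtained there for the sphere and the paraboloid, by a factorization argument. Here it comes out directly for every $S$.

Larger ranges of $p$ have since been reached by polynomial partitioning ([G2], [HR]) and by refined decoupling with incidence estimates ([WW]). Recent preprints of OpenAI announce the conjectured range $p>\frac{2n}{n-1}$; see [O] for $n=3$, and the account in [W] for the paraboloid in all dimensions. None of this work is used below.

The most economical route to Theorem 1 that we know in the literature has three stages: the multilinear theorem of Bennett, Carbery and Tao [BCT], the broad/narrow analysis of [BG], and $\ve$-removal. We keep this plan and replace each stage by a shorter argument.

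In \S2 we prove the multilinear estimate, for functions whose spectrum satisfies a cone condition up to a small error. The idea of iterating the Loomis--Whitney inequality is due to Guth [G1], and Bejenaru [Be1] carried it out directly for extension operators. The use of thickened spectra goes back to [TVV] and [BCT]. In our version each iteration is one application of Cauchy--Schwarz and Plancherel. There are no wave packets or Kakeya estimates, and the commutator and off-diagonal bounds of [Be1] are not needed.

In \S3 we pass to the linear estimate. The broad/narrow alternative, the rescaling, and the use of multilinear estimates on slices all come from [BG]. That paper descends through nested subspaces at $n$ scales, and later treatments ([G2], [DL]) invoke decoupling inequalities. We prove instead a single inequality at a single scale. It bounds $m$-linear integrals by $(m+1)$-linear ones plus a small multiple of the linear constant.

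The $\ve$-removal is in the Appendix. We show that an extension is \emph{uniformly} close to an $L^2$ function with thin spectrum, after which Chebyshev's inequality suffices. This is a dual form of the kernel argument of Tomas [To], Bourgain [B] and Tao--Vargas [TV]. It replaces the sparse coverings of [T1] and the Maurey--Nikishin theorem, both used in [BG].

Besides the theorems of Plancherel and Hahn--Banach, we quote only the classical inequalities of Loomis--Whitney, Bernstein and van der Corput. They are stated where first used.

We derive Theorem 1 from a uniform statement about graphs. Put $I=[0,1]^{n-1}$ and fix $\Lambda\ge1$. Let $\Phi$ be the class of real $\phi\in C^2(I)$ with
\[
\phi(0)=0,\qquad \nabla\phi(0)=0,\qquad \Lambda^{-1}\le D^2\phi\le\Lambda .
\]
For $\phi\in\Phi$ write
\[
\gamma(y)=(y,\phi(y)),\qquad Ef(x)=E_\phi f(x)=\int_I e^{ix\cdot\gamma(y)}f(y)\,dy .
\]

\begin{thmB}
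Let $2\le k\le n$ be an integer and
\[
2+\max\Big(\frac2{k-1},\,\frac4{2n-k}\Big)<p<\infty.\tag{1.3}
\]
Then $\|Ef\|_{L^p(\R^n)}\le C(n,p,\Lambda)\|f\|_{L^p(I)}$ for all $\phi\in\Phi$.
\end{thmB}

Take $k=\lfloor 2n/3\rfloor+1$. For $n=3l$, $3l+1$, $3l+2$, the maximum in (1.3) equals $\frac4{4l-1}$, $\frac1l$, $\frac2{2l+1}$ respectively, which is the range (1.1). The case $p=\infty$ is trivial. Since $S$ is covered by finitely many affine images of such graphs, for some $\Lambda$, Theorem 1 follows.

\sect{\S2. The Multilinear Estimate}

\num{1.} Write $\spec F$ for the support of $\widehat F$. Bernstein's inequality says that if $F\in L^s\cap L^\infty(\R^d)$ and $\spec F$ has diameter at most $\mu$, then
\[
\|F\|_q\lesssim_{d,s}\mu^{d(\frac1s-\frac1q)}\|F\|_s\qquad(0<s\le q\le\infty).\tag{2.1}
\]
(For $s<1$ we need only $q=\infty$. This follows from the case $s=1$ and $\|F\|_1\le\|F\|_\infty^{1-s}\|F\|_s^s$.)

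Let $2\le m\le d$, and let $\pi_j:\Z^d\to\Z^{d-1}$ delete the $j$th coordinate. For $g_j\ge0$,
\[
\sum_{z\in\Z^d}\prod_{j=1}^m g_j(\pi_jz)^{\frac1{m-1}}\le\prod_{j=1}^m\Big(\sum_{\Z^{d-1}}g_j\Big)^{\frac1{m-1}}.\tag{2.2}
\]
For $m=d$ this is the Loomis--Whitney inequality [LW]. For $m<d$, apply that case with the last $d-m$ coordinates frozen, and sum over them using H\"older and $\ell^1\subset\ell^{m/(m-1)}$.

Fix a Schwartz function $\chi$ on $\R$ with $\spec\chi\subset[-1,1]$ and $|\chi|\ge1$ on $[0,1]$. All cubes are parallel to the axes. For $B=\prod_i[b_i,b_i+r]$ put
\[
\chi_B(x)=\prod_i\chi\Big(\frac{x_i-b_i}r\Big).
\]

\num{2.} The hypothesis of the next lemma involves no parametrized surface. This will let us apply it on slices without studying the sections of $S$.

\begin{lemA}
Given $\ve>0$ and $A\ge1$, there are $\delta,C>0$, depending only on $n,\ve,A$, with the following property. Let $2\le m\le d\le n$ and $0<t\le1$. Let $v_1,\dots,v_m\in\R^d$ satisfy $|v_j|\le A$ and $|v_1\wedge\dots\wedge v_m|\ge1/A$. Suppose that $F_j\in L^2(\R^d)$ and
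\[
|\xi-\xi'|\le A,\qquad |(\xi-\xi')\cdot v_j|\le\delta|\xi-\xi'|+t\qquad(\xi,\xi'\in\spec F_j).\tag{2.3}
\]
Then
\[
\int_{\R^d}\prod_{j=1}^m|F_j|^{\frac2{m-1}}\le Ct^{-\ve}\prod_{j=1}^m\big(t\|F_j\|_2^2\big)^{\frac1{m-1}}.\tag{2.4}
\]
\end{lemA}

\begin{proof}
Complete the $v_j$ to a basis by an orthonormal basis of their orthogonal complement, and use a small multiple of this basis as coordinates. This changes $\delta$ and $C$ by factors depending on $n,A$, and reduces us to the hypothesis
\[
|\xi-\xi'|_\infty\le1+t,\qquad |\xi_j-\xi_j'|\le\delta|\xi-\xi'|_\infty+t\qquad(\xi,\xi'\in\spec F_j).\tag{2.5}
\]
Fix $\delta\le\frac14$. For every $t>0$, let $D(t)$ be the least constant that can replace $Ct^{-\ve}$ in (2.4) under (2.5). By H\"older and (2.1), with $s=2$ and $q=\frac{2m}{m-1}$, it is finite, and $D(t)\le C_\delta$ for $1\le t\le3/\delta$. We claim that
\[
D(t)\le C_0\,D(3t/\delta),\tag{2.6}
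\]
where $C_0\ge1$ depends only on $n$. Choosing $\delta$ with $C_0\le(3/\delta)^\ve$ and iterating then gives $D(t)\le C_0C_\delta t^{-\ve}$ for $t\le1$, as required.

Tile $\R^d$ by a grid of cubes $B$ of side $r=\delta/t$. Let $\chi_{B,j}$ be the product $\chi_B$ with its $j$th factor omitted. Multiplication by $\chi_{B,j}$ does not move the $j$th coordinate of a frequency, and moves the others by at most $t/\delta$. Hence $G=\chi_{B,j}F_j$ satisfies
\[
|\xi_j-\xi_j'|\le\delta|\xi-\xi'|_\infty+3t\qquad(\xi,\xi'\in\spec G).\tag{2.7}
\]
In particular, every line parallel to $e_j$ meets $\spec G$ in a set of diameter at most $4t$. Plancherel in the other variables and Cauchy--Schwarz in $\xi_j$ give
\[
\int_{\{x_j=s\}}|G|^2\lesssim t\|G\|_2^2\qquad\text{for every }s\in\R.
\]
Multiplying by $|\chi((s-b_j)/r)|^2$ and integrating in $s$, we get
\[
\|\chi_BF_j\|_2^2\lesssim\delta\,\|\chi_{B,j}F_j\|_2^2.\tag{2.8}
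\]

By (2.5), (2.7) and $3t+2t/\delta\le 3t/\delta$, the functions $\chi_BF_j$ satisfy (2.5) with $3t/\delta$ in place of $t$. So (2.8) yields
\[
\int\prod_j|F_j|^{\frac2{m-1}}\le\sum_B\int\prod_j|\chi_BF_j|^{\frac2{m-1}}
\lesssim D(3t/\delta)\sum_B\prod_j\big(t\|\chi_{B,j}F_j\|_2^2\big)^{\frac1{m-1}}.
\]
Index the cubes by $z\in\Z^d$. Then $\chi_{B,j}$ depends only on $\pi_jz$, and the sum of $|\chi_{B,j}|^2$ over $\pi_jz\in\Z^{d-1}$ is bounded. Thus (2.2) gives (2.6).
\end{proof}

\sect{\S3. From Multilinear to Linear Estimates}

We now prove Theorem 1$'$. Constants may depend on $n,p,\Lambda$, but never on $\phi$ or on the radius $R$ below. The parameters $R,K,\rho$ are powers of $2$.

\num{1.} Decreasing $k$ if necessary, we may assume it is the least integer $k\ge2$ with $p>\frac{2k}{k-1}$. This preserves (1.3). Thus
\[
p\le\frac{2m}{m-1}\quad(2\le m<k),\qquad
\beta:=(n-1)p-2n-(k-2)\Big(\frac p2-1\Big)>0,\tag{3.1}
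\]
the last inequality being equivalent to $p>2+\frac4{2n-k}$.

The normal $\nu(y)=(-\nabla\phi(y),1)$ is bounded. The bounds on $D^2\phi$ give
\[
\begin{gathered}
|\nu(y)-\nu(y')|\sim|\gamma(y)-\gamma(y')|\sim|y-y'|,\\
\big|(\nu(y)-\nu(y'))\cdot(\gamma(y)-\gamma(y'))\big|\sim|y-y'|^2 .
\end{gathered}\tag{3.2}
\]
If $y_0,y,y'$ lie in one cube of side $\rho$, they also give
\[
|\nu(y_0)\cdot(\gamma(y)-\gamma(y'))|\lesssim\rho|y-y'|.\tag{3.3}
\]

For $0<c\le1$, call $U_1,\dots,U_m\subset I$ \emph{$c$-transverse} if $|\nu(y_1)\wedge\dots\wedge\nu(y_m)|\ge c$ whenever $y_j\in U_j$. Fix $R$ and define
\[
Q_m(c)=\sup\int_{B_R}\prod_{j=1}^m|Ef_j|^{p/m}.
\]
The supremum is over $\phi\in\Phi$, cubes $B_R$ of side $R$, and functions $f_j$ with $\|f_j\|_p\le1$ which vanish outside $c$-transverse sets $U_j$. Since $|Ef_j|\le1$, we have $Q_m(c)\le R^n$. For $m=1$ transversality is automatic. Our task is therefore to bound $Q=Q_1(1)$ independently of $R$.

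Two remarks will be used.

(a) We have $Ef(\cdot+u)=E(e^{iu\cdot\gamma}f)$. So the bound $Q_m(c)$ persists when each factor is translated separately.

(b) Let $\rho$ be small in terms of $c$, and cut $I$ into cubes of side $\rho$. Cubes that meet $c$-transverse sets are $\frac c2$-transverse. So at the cost of a factor $C(\rho)$, we may assume that each $f_j$ is supported in one such cube $\tau_j$, and that $\tau_1,\dots,\tau_m$ are $\frac c2$-transverse.

\num{2.} Next we rescale. Let $f$ be supported in $\theta=y_0+K^{-1}I\subset I$. The function
\[
\psi(z)=K^2\big[\phi(y_0+z/K)-\phi(y_0)-\nabla\phi(y_0)\cdot z/K\big]
\]
belongs to $\Phi$. With $g(z)=f(y_0+z/K)$ and $x=(x',x_n)$,
\[
|E_\phi f(x)|=K^{-(n-1)}|E_\psi g(Lx)|,\qquad Lx=\Big(\frac{x'+x_n\nabla\phi(y_0)}K,\ \frac{x_n}{K^2}\Big).
\]
Here $\det L=K^{-(n+1)}$ and $\|g\|_p^p=K^{n-1}\|f\|_p^p$. For $K$ large, $L(B_R)$ lies in a cube of side $R$. Hence
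\[
\int_{B_R}|Ef|^p\le K^{2n-(n-1)p}\,Q\,\|f\|_p^p.\tag{3.4}
\]

\num{3.} The following inequality raises the degree of multilinearity by one.

\begin{lemB}
Let $1\le m<k$ and $0<c\le1$. For $R\ge K\ge K_0(c)$,
\[
Q_m(c)\le C(c)\,K^{-\beta/2}\,Q+C(c,K)\,Q_{m+1}(1/K).\tag{3.5}
\]
\end{lemB}

The proof occupies this paragraph and the next. In it, constants may depend on $c$.

Take $f_j$ and $\tau_j$ as in (b). The side $\rho$ will be fixed in terms of $c$ at (3.12), and the constants in (3.9)--(3.12) do not depend on it. Cut each $\tau_j$ into cubes $\theta$ of side $1/K$, and put $f_\theta=f_j1_\theta$. Tile $B_R$ by cubes $B$ of side $K$, and set
\[
a_\theta=a_\theta(B)=\|\chi_B\,Ef_\theta\|_\infty .
\]
Thus $|Ef_\theta|\le a_\theta$ on $B$. We will show that, for each $B$,
\[
\frac1{|B|}\int_B\prod_{j=1}^m|Ef_j|^{\frac pm}\lesssim
K^{(k-2)(\frac p2-1)+\frac\beta2}\sum_\theta a_\theta^p
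+C(K)\sum_{\theta_0,\dots,\theta_m}\ \prod_{i=0}^m a_{\theta_i}^{\frac p{m+1}},\tag{3.6}
\]
where the last sum is over $\frac1K$-transverse tuples.

Let us first deduce (3.5). The spectrum of $\chi_BEf_\theta$ has diameter $O(1/K)$. So (2.1) and the decay of $\chi$ give, for every $s>0$ and every $x\in B$,
\[
a_\theta^s\lesssim_s K^{-n}\int|\chi_BEf_\theta|^s\lesssim_s\int|Ef_\theta(x+Ku)|^s\,\frac{du}{(1+|u|)^{n+1}} .
\]
Take $s=p/l$, multiply $l$ such inequalities, and integrate over $x\in B_R$. By Fubini,
\[
\sum_B|B|\prod_{i=1}^l a_{\theta_i}(B)^{\frac pl}\lesssim\sup_{u_1,\dots,u_l}\int_{B_R}\prod_{i=1}^l|Ef_{\theta_i}(x+u_i)|^{\frac pl}\,dx.\tag{3.7}
\]
Now multiply (3.6) by $|B|$ and sum over $B$. For the first term use (3.7) with $l=1$, then (3.4) and $\sum_\theta\|f_\theta\|_p^p\le m$. By (3.1), the result is $O(K^{-\beta/2}Q)$. For the second term use (3.7) with $l=m+1$, and (a). This gives (3.5).

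\num{4.} It remains to prove (3.6). Fix $B$, put $a=\max_\theta a_\theta$, and let
\[
\mathcal S=\{\theta:\ a_\theta\ge K^{-nm}a\}.
\]

\smallskip\noindent{\bf Case 1.} \emph{$\mathcal S$ contains $m+1$ cubes that are $\frac1K$-transverse.}

On $B$ we have $|Ef_j|\le K^{n-1}a$. Also $a\le K^{nm}a_\theta$ for each of these cubes. So the last term of (3.6) dominates the left side.

\smallskip\noindent{\bf Case 2.} \emph{$\mathcal S$ contains no such tuple.}

Let $G_j$ be the sum of the $Ef_\theta$ with $\theta\in\mathcal S$, $\theta\subset\tau_j$. On $B$, both $|Ef_j|$ and $|G_j|$ are at most $K^{n-1}a$, and $|Ef_j-G_j|\le K^{n-1-nm}a$. Therefore
\[
\prod_j|Ef_j|\le\prod_j|G_j|+mK^{-m}a^m\quad\text{on }B.\tag{3.8}
\]
The last term contributes $O(a^p)$ to (3.6), which is acceptable. We may thus assume that each $\tau_j$ contains some $\theta_j\in\mathcal S$, since otherwise $\prod_j G_j=0$.

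Pick $y_j\in\theta_j$, put $v_j=\nu(y_j)$, and let $V$ be the span of $v_1,\dots,v_m$. We have $|v_1\wedge\dots\wedge v_m|\ge c/2$. For $\theta\in\mathcal S$, the tuple $\theta_1,\dots,\theta_m,\theta$ is not $\frac1K$-transverse. As $\nu$ is bounded and Lipschitz, it follows that
\[
\dist(\nu(y),V)\lesssim1/K\qquad(y\in\theta\in\mathcal S).\tag{3.9}
\]
The normals at the centres of these cubes are bounded and $\gtrsim1/K$ apart. They lie in $\{x_n=1\}$, as does $v_1\in V$. By (3.9) they are therefore within $O(1/K)$ of the $(m-1)$-dimensional affine space $V\cap\{x_n=1\}$. Hence
\[
\#\mathcal S\lesssim K^{m-1}\le K^{k-2}.
\]
By H\"older's inequality, (3.6) will now follow from
\[
\frac1{|B|}\int_B\prod_j|G_j|^{\frac pm}\lesssim K^{\beta/2}\Big(\sum_{\theta\in\mathcal S}a_\theta^2\Big)^{p/2}.\tag{3.10}
\]
For $m=1$ this is clear, since $\#\mathcal S\lesssim1$. Assume $m\ge2$.

Let $\pi$ be the orthogonal projection on $V$. Let $y,y'$ lie in cubes of $\mathcal S$, and put $\zeta=\gamma(y)-\gamma(y')$. Splitting $\zeta$ along $V$ and $V^\perp$, we get from (3.2) and (3.9)
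\[
|y-y'|^2\lesssim|(\nu(y)-\nu(y'))\cdot\zeta|\lesssim|y-y'|\,|\pi\zeta|+K^{-1}|y-y'|.
\]
That is,
\[
|y-y'|\lesssim|\pi\gamma(y)-\pi\gamma(y')|+1/K.\tag{3.11}
\]

Fix $x_0\in V^\perp$, and consider the functions on $V$
\[
F_j(v)=(\chi_B^2G_j)(x_0+v).
\]
The summand $(\chi_B^2Ef_\theta)(x_0+\cdot)$ has spectrum within $O(1/K)$ of $\pi\gamma(\theta)$. Its squared $L^2(V)$ norm is $O(K^ma_\theta^2)$, because its modulus is at most $a_\theta|\chi_B(x_0+\cdot)|$. By (3.11) these spectra have bounded overlap, so
\[
\|F_j\|_{L^2(V)}^2\lesssim K^m\sum_{\theta\in\mathcal S}a_\theta^2 .
\]
If $\xi,\xi'\in\spec F_j$, then $\xi-\xi'=\pi\gamma(y)-\pi\gamma(y')+O(1/K)$, with $y,y'$ in cubes of $\mathcal S$ inside $\tau_j$. Since $v_j\in V$, (3.3) and (3.11) give
\[
|(\xi-\xi')\cdot v_j|\lesssim\rho|y-y'|+1/K\lesssim\rho|\xi-\xi'|+1/K.\tag{3.12}
\]
We now fix $\rho=\rho(c)$ so small that Lemma 1 applies on $V\cong\R^m$, with $\ve=\beta/2$, $A=A(c)$ and $t\sim1/K$. It gives
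\[
\int_V\prod_j|F_j|^{\frac2{m-1}}\lesssim K^{\beta/2}\Big(K^{m-1}\sum_{\theta\in\mathcal S}a_\theta^2\Big)^{\frac m{m-1}}.
\]
Integrate over those $x_0\in V^\perp$ for which $x_0+V$ meets $B$. They form a set of measure $O(K^{n-m})$. Since $|\chi_B|\ge1$ on $B$, we obtain (3.10) with $\frac{2m}{m-1}$ in place of $p$. As $p\le\frac{2m}{m-1}$, H\"older's inequality gives (3.10). This proves Lemma 2. \qed

\num{5.} We claim that for $1\le m\le k$ and all $c,\eta\in(0,1]$,
\[
Q_m(c)\le\eta\,Q+C(c,\eta)\qquad\text{for all }R.\tag{3.13}
\]
For $m=k$ this holds even with $\eta=0$, by Lemma A2 of the Appendix and $\|f_j\|_2\le\|f_j\|_p$.

Suppose it holds for $m+1$. Choose $K\ge K_0(c)$ so that the first coefficient in (3.5) is at most $\eta/2$. Then bound $Q_{m+1}(1/K)$ by (3.13), with $\eta/(2C(c,K))$ in place of $\eta$. This gives (3.13) for $m$ when $R\ge K$. When $R<K$, use $Q_m(c)\le K^n$.

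Taking $m=1$ and $\eta=\frac12$, we find $Q\le\frac12Q+C$. Since $Q$ is finite, $Q\le2C$. Letting $R\to\infty$ proves Theorem 1$'$, and with it Theorem 1. \qed

\sect{\S4. Further Comments}

For $n=3$ and $\frac{10}3<p\le4$ we have $k=3$ and $\beta=\frac32p-5$. Lemma 2 is then used twice. The case $m=1$ is the usual reduction to bilinear estimates, and the case $m=2$ takes the place of the $L^4$ square function argument in \S2 of [BG].

In general, the nested subspaces of [BG] disappear because $V$ is spanned by normals to $m$ cubes already known to be transverse. Their hierarchy of scales survives only as the order in which constants are chosen in (3.13). A related sorting by degree of broadness, combined with a decoupling inequality, appears in [DL].

Definiteness of $D^2\phi$ is used in an essential way at (3.11). No derivative of $\phi$ beyond the second is used anywhere. We have not treated the other results of [BG], such as the exponent $\frac{33}{10}$ in $\R^3$ or the variable coefficient estimates.

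\sect{Appendix: An $\ve$-Removal Lemma}

We use Lemma 1, and from \S3 only paragraph 1. The conclusion, Lemma A2, is known: see Lemma A3 of [BG], [Be2], and [T2] for a version without curvature.

\begin{lemC}
Let $\tau\subset I$ be a closed cube, let $f$ be supported in $\tau$ with $\|f\|_2\le1$, and let $0<t\le1$. There is $F\in L^2(\R^n)$ with spectrum in
\[
\Sigma_t=\{\gamma(y)+se_n:\ y\in\tau,\ |s|\le t\}
\]
such that
\[
t\|F\|_2^2\lesssim1,\qquad\|Ef-F\|_\infty\lesssim t^{1/4}.
\]
\end{lemC}

\begin{proof}
Van der Corput's inequality ([St], Ch.~VIII) states that $|\int_Je^{i\psi}|\lesssim\mu^{-1/2}$ if $\psi$ is a real $C^2$ function with $|\psi''|\ge\mu$ on the interval $J$. Applied in the variable $y_1$, it gives
\[
|\kappa(x)|\lesssim|x_n|^{-1/2},\qquad\text{where }\kappa(x)=\int_\tau e^{ix\cdot\gamma(y)}dy.
\]
The corresponding kernel for $\Sigma_t$ is
\[
\kappa_t(x)=\frac1{2t}\int_{\Sigma_t}e^{ix\cdot\xi}d\xi=\kappa(x)\,\frac{\sin tx_n}{tx_n}.
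\]
Since $|1-\frac{\sin u}u|\lesssim|u|^{1/2}$, we have $\|\kappa-\kappa_t\|_\infty\lesssim t^{1/2}$.

For $h\in L^1(\R^n)$ put $H(\xi)=\int h(x)e^{ix\cdot\xi}dx$. Expanding the squares,
\[
\int_\tau|H(\gamma(y))|^2dy-\frac1{2t}\int_{\Sigma_t}|H|^2
=\iint h(x)\overline{h(z)}\,(\kappa-\kappa_t)(x-z)\,dx\,dz=O\big(t^{1/2}\|h\|_1^2\big).
\]
Hence, by Cauchy--Schwarz,
\[
\Big|\int h\,Ef\Big|=\Big|\int_\tau f(y)H(\gamma(y))\,dy\Big|\le t^{-1/2}\|H\|_{L^2(\Sigma_t)}+Ct^{1/4}\|h\|_1 .
\]
The right side defines a norm on $L^2(\Sigma_t)\times L^1(\R^n)$. By Hahn--Banach, the functional $(H|_{\Sigma_t},h)\mapsto\int h\,Ef$ extends to this whole space with norm at most $1$. So there are $g$ and $b$, with $\|g\|_{L^2(\Sigma_t)}\le t^{-1/2}$ and $\|b\|_\infty\le Ct^{1/4}$, such that
\[
\int h\,Ef=\int_{\Sigma_t}Hg+\int hb\qquad\text{for all }h\in L^1(\R^n).
\]
This says that $Ef=F+b$, where $F(x)=\int_{\Sigma_t}e^{ix\cdot\xi}g(\xi)\,d\xi$. Plancherel gives the bound on $\|F\|_2$.
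\end{proof}

\begin{lemD}
Let $2\le k\le n$ and $\frac{2k}{k-1}<p<\infty$. If $f_1,\dots,f_k$ vanish outside $c$-transverse sets and $\|f_j\|_2\le1$, then
\[
\int_{\R^n}\prod_{j=1}^k|Ef_j|^{p/k}\le C(c).
\]
\end{lemD}

\begin{proof}
Choose $\ve>0$ with $\frac2{k-1}+4\ve<\frac pk$. As in remark (b) of \S3, assume that the $f_j$ are supported in $\frac c2$-transverse cubes $\tau_j$ of side $\rho$. Let $v_j$ be the value of $\nu$ at the centre of $\tau_j$. Put $P=\prod_j|Ef_j|$, so that $P\le1$.

Given $0<\lambda<1$, let $F_j$ be the function that Lemma A1 provides for $f_j$, with $t=c_0\lambda^4$. If the constant $c_0\le\frac12$ is small enough, then $\prod_j|F_j|\ge P-\lambda/2$ everywhere. By (3.3),
\[
|(\xi-\xi')\cdot v_j|\le C\rho|\xi-\xi'|+2t\qquad(\xi,\xi'\in\spec F_j).
\]
So Lemma 1 applies, with $2t$ in place of $t$, once $\rho$ is small in terms of $c$ and $\ve$. By Chebyshev's inequality,
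\[
|\{P>\lambda\}|\lesssim\lambda^{-\frac2{k-1}}\int\prod_j|F_j|^{\frac2{k-1}}\lesssim\lambda^{-\frac2{k-1}-4\ve}.
\]
Therefore $\int P^{p/k}=\frac pk\int_0^1\lambda^{\frac pk-1}|\{P>\lambda\}|\,d\lambda\le C(c)$.
\end{proof}

\end{document}
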